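\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Div}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\Vert #2\right\Vert_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\bf Haploid Selection Eliminates Diversity on Two Loci but Not on Three:\\ Non-Isolated Equilibria and Stable Polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an infinite haploid population with constant fitnesses, recombination and no mutation. It has long been believed, without proof, that such a population cannot stay polymorphic. We prove this for two loci, with any number of alleles, any strength of selection and any recombination rate in $(0,1)$. Every trajectory converges, and if fitnesses have no ties the limit is a single genotype for almost every initial condition, even when the equilibria are not isolated. We then show that the belief is false in general. Three linked loci, or four unlinked ones, with two alleles each, admit a stable equilibrium containing every genotype for an open set of fitnesses.
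\end{abstract}

\section{Introduction}

Which forces keep a population genetically diverse is one of the oldest questions of population genetics. The standard answers are mutation, migration, heterozygote advantage, and selection that varies with time or with the state of the population. A haploid population in a constant environment has none of these. Each genotype has a fixed fitness, recombination only reshuffles the alleles already present, and one expects a single genotype to take over. The same equations describe the infinite-population genetic algorithm with crossover and no mutation \cite{Vose}, where the expectation is that the algorithm settles on a single string.

This expectation is easy to confirm when there is no recombination, because mean fitness then increases. It is also understood when recombination is so strong that the loci can be treated as independent. In between, correlations between loci persist, mean fitness can decrease, and the dynamics can have continua of polymorphic equilibria. Novak and Barton \cite{NB} and Pontz and Feldman \cite{PF} both point out that the claim is generally taken for granted although proofs are scarce. Wright and Bidwell \cite{WB} examined the corresponding conjecture for genetic algorithms. Numerical searches for a stable polymorphism were reported in \cite{WB,NB} and supported the claim. To our knowledge it has remained open, even for two loci with many alleles.

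A useful model for a proof comes from non-convex optimization. Panageas and Piliouras \cite{PP}, extending Lee et al.\ \cite{LSJR}, showed that gradient descent avoids strict saddles from almost every starting point even if the saddles form a continuum. They attach a center-stable manifold to each saddle, keep countably many of them by Lindel\"of's lemma, and pull these null sets back along the dynamics. To use this argument for selection and recombination one needs two facts that were missing: that trajectories converge, and that polymorphic equilibria are unstable.

In this work we establish both facts for two loci. Convergence comes from a new Lyapunov function, defined implicitly by an entropy equation, which takes the place of mean fitness. Instability comes from a symmetry of the Jacobian. The argument of \cite{PP} then shows that diversity is lost almost surely. We next show that no such theorem can hold for three loci. A rare allele at a third locus can drag the first two loci in a direction that lowers its own growth rate, and we turn this negative feedback into a stable equilibrium. The general conjecture is therefore false, and three is the least number of loci for which it fails.

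\subsection{Related work}

For two loci with two alleles each, Feldman \cite{Feldman} studied the equilibria for special fitness schemes and Rutschman \cite{Rutschman} proved fixation for a large class of fitnesses. Bank, B\"urger and Hermisson \cite{BBH} showed that in continuous time an isolated interior equilibrium is unstable. The closest work to our first theorem is that of Pontz and Feldman \cite{PF}. They allow many alleles, use ideas from game theory to give conditions for the loss of an allele and for the existence of interior equilibria, and prove instability in special cases. We prove instability and global convergence with no restriction on alleles or fitnesses. The contrast with diploids is sharp, since diploid two-locus systems can cycle \cite{Hastings}.

For many loci, the known results restrict the parameters. Kirzhner and Lyubich \cite{KL} treat additive fitnesses. Nagylaki, Hofbauer and Brunovsk\'y \cite{NHB} prove generic convergence when selection or epistasis is weak compared with recombination. Loss of diversity is proved in \cite{MPP,NB} when the loci are assumed independent. The proof of Mehta, Panageas and Piliouras \cite{MPP} already uses center-stable manifolds in the way later applied in \cite{PP}.

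Our Lyapunov function borrows the form of the free energy that Neal and Hinton \cite{NH} use for the EM algorithm. The passage from monotonicity to convergence is the usual Kurdyka--\L{}ojasiewicz argument \cite{Kurdyka,AB}, with a change of variables to handle the boundary of the simplex.

\subsection{Organization}

Section \ref{sec:prelims} defines the model and states the results. Section \ref{sec:proofs} proves the two-locus theorem, then a criterion for stable polymorphism, and then verifies the criterion for three and four loci. Section \ref{sec:examples} gives examples, and Section \ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelims}

{\bf Notation:} For a vector $\mathbf v$ we write $|\mathbf v|$ for the sum of its coordinates. Products and quotients of vectors with the same index set are taken coordinatewise, and the scalar product is written with a dot. A prime denotes the value in the next generation.

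There are $L$ loci, each with a finite set of at least two alleles. A \emph{genotype} $y=(y_1,\dots,y_L)$ chooses one allele at each locus and has fitness $w(y)>0$. A \emph{state} $\x$ is a probability distribution on genotypes, and $\Delta$ is the simplex of states. For a set $S$ of loci, $\x_S$ is the marginal of $\x$ on $S$. A \emph{pattern} is an unordered pair $\{S,S^c\}$, and the recombination distribution gives it probability $r_S$. One generation is the map
\begin{equation}\label{eq:model}
T(\x)=\frac{w\,R(\x)}{\bar w(\x)},\qquad
R(\x)=\sum_{\{S,S^c\}} r_S\,\x_S\otimes \x_{S^c},\qquad
\bar w(\x)=w\cdot R(\x).
\end{equation}
Applying selection before recombination gives a conjugate map, so the order does not matter. We write $r_0$ for the probability of the trivial pattern, and $r_l$ for the probability of the pattern that separates locus $l$ from all others. For $L=2$ we write $r=1-r_0$. Jacobians and Lebesgue measure refer to the affine hull of $\Delta$.

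\begin{definition}\label{def:main}
\noindent
\begin{itemize}
\item An equilibrium is a fixed point of $T$ in $\Delta$.
\item A state is monomorphic if it consists of one genotype, and polymorphic otherwise.
\item A state is in linkage equilibrium if it is the product of its one-locus marginals.
\item An equilibrium is linearly stable if all eigenvalues of the Jacobian of $T$ have modulus less than $1$. It is linearly unstable if some eigenvalue has modulus greater than $1$.
\item The fitness $w$ has no ties if genotypes that differ at exactly one locus have different fitnesses.
\end{itemize}
\end{definition}

\subsection{Main Results}

Our first theorem describes the two-locus dynamics for all parameters. It does not assume that equilibria are isolated, and they need not be (see Section \ref{eg:continuum}).

\begin{theorem}\label{thm:two}{\bf [Two loci]} Let $L=2$ and $0<r<1$, with any numbers of alleles and any positive fitnesses.
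\begin{enumerate}
\item[(i)] Every trajectory of $T$ converges to an equilibrium.
\item[(ii)] Every equilibrium that is not in linkage equilibrium is linearly unstable.
\item[(iii)] For Lebesgue almost every initial state, all genotypes present in the limit have the same fitness. If $w$ has no ties, the limit is monomorphic.
\end{enumerate}
\end{theorem}

With one more locus the conclusion fails, for almost every recombination distribution (see also Section \ref{eg:three}).

\begin{theorem}\label{thm:three}{\bf [Three loci]} Let $L=3$, with two alleles at each locus. Assume that at least two of $r_1,r_2,r_3$ are positive and that the three are not all equal. Then for a nonempty open set of fitnesses, $T$ has a linearly stable equilibrium in which all eight genotypes are present.
\end{theorem}

The first assumption says that no two loci are completely linked. The second excludes three unlinked loci. For four loci no such exclusion is needed.

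\begin{theorem}\label{thm:four}{\bf [Four loci]} Let $L=4$, with two alleles at each locus, and assume that every pattern has positive probability. Then for a nonempty open set of fitnesses, $T$ has a linearly stable equilibrium in which all sixteen genotypes are present.
\end{theorem}

A linearly stable equilibrium attracts a neighborhood of itself, so in these cases diversity is maintained forever from a set of initial states of positive measure. For the usual model of a chromosome we obtain the following.

\begin{corollary}\label{cor:map}
Suppose that crossovers between consecutive loci occur independently, with probabilities $c_1,\dots,c_{L-1}\in(0,\frac12]$. If $L=2$, no fitness admits a linearly stable polymorphic equilibrium. If $L\ge4$, or if $L=3$ and $(c_1,c_2)\ne(\frac12,\frac12)$, a nonempty open set of fitnesses admits one.
\end{corollary}

\section{Proving the theorems}\label{sec:proofs}

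\subsection{Proof of Theorem \ref{thm:two}}

Write $\x=(x_{ij})$, let $p,q$ be its marginals, and put $\pi=\pi(\x)=p\otimes q$. Then $R(\x)=(1-r)\x+r\pi$. If $I$ and $J$ are the supports of $p$ and $q$, then $T(\x)$ and all later iterates have support exactly $I\times J$. After deleting the absent alleles, it is therefore enough to prove (i) for states with positive coordinates.

Let $\lambda_0=(1-r)w_{\max}$. For $\lambda>\lambda_0$ and positive $\x$ define
\[
A_{ij}(\lambda)=\frac{r\,w_{ij}}{\lambda-(1-r)w_{ij}},\qquad
F(\x,\lambda)=\sum_{i,j}x_{ij}\log\frac{A_{ij}(\lambda)\,p_iq_j}{x_{ij}} .
\]
We have
\begin{equation}\label{eq:dlambda}
\frac1\lambda\le-\partial_\lambda F=\sum_{i,j}\frac{x_{ij}}{\lambda-(1-r)w_{ij}}\le\frac1{\lambda-\lambda_0}.
\end{equation}
Moreover $F\to+\infty$ as $\lambda\downarrow\lambda_0$. At $\lambda=w_{\max}$ all $A_{ij}$ are at most $1$, so $F\le0$ by Gibbs' inequality. Hence there is a unique $\Lambda(\x)\in(\lambda_0,w_{\max}]$ with
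\[
F(\x,\Lambda(\x))=0,
\]
and $\Lambda$ is analytic by the implicit function theorem. This is our Lyapunov function. Its increase is controlled by
\[
\Div(\x)=\sum_{i,j}d(x_{ij},b_{ij}),\qquad \mathbf b=A(\Lambda(\x))\,\pi,\qquad d(x,b)=x\log\frac xb-x+b\ge0 .
\]
Since $F(\x,\Lambda(\x))=0$, we have $\Div(\x)=|\mathbf b|-1$.

\begin{lemma}\label{lem:mono}
Let $\x$ be positive and $\lambda=\Lambda(\x)$. Then
\[
\Lambda(T\x)-\Lambda(\x)\ge\frac{(1-r)(\lambda-\lambda_0)^2}{\lambda}\,\Div(\x),
\qquad
\norm[1]{T\x-\x}\le2\big(1+\sqrt{|\mathbf b|}\big)\sqrt{\Div(\x)} .
\]
\end{lemma}

\begin{proof}
Put $\theta=(1-r)w/\lambda$, so that $0<\theta_{ij}\le\lambda_0/\lambda<1$. Since $(1-\theta)A(\lambda)=rw/\lambda$,
\[
\mathbf m:=\theta\x+(1-\theta)\mathbf b=\frac{w\,R(\x)}{\lambda},\qquad T\x=\frac{\mathbf m}{|\mathbf m|},\qquad |\mathbf m|\le\frac{w_{\max}}{\lambda_0}=\frac1{1-r}.
\]
The function $d(\cdot,b)$ is convex and vanishes at $b$, so $\sum d(m_{ij},b_{ij})\le(\lambda_0/\lambda)\Div(\x)$. Using $|\mathbf b|=1+\Div(\x)$ we get
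\[
\sum_{i,j} m_{ij}\log\frac{b_{ij}}{m_{ij}}=|\mathbf b|-|\mathbf m|-\sum_{i,j}d(m_{ij},b_{ij})\ge1-|\mathbf m|+\Big(1-\frac{\lambda_0}\lambda\Big)\Div(\x).
\]
By Gibbs' inequality, $F(T\x,\lambda)$ can only decrease if the marginals of $T\x$ inside the logarithm are replaced by those of $\x$. Therefore
\[
F(T\x,\lambda)\ge\frac1{|\mathbf m|}\Big(\sum_{i,j} m_{ij}\log\frac{b_{ij}}{m_{ij}}+|\mathbf m|\log|\mathbf m|\Big)\ge(1-r)\Big(1-\frac{\lambda_0}{\lambda}\Big)\Div(\x),
\]
where we used $1-t+t\log t\ge0$. Thus $\Lambda(T\x)\ge\lambda$, and \eqref{eq:dlambda} gives $F(T\x,\lambda)\le(\Lambda(T\x)-\lambda)/(\lambda-\lambda_0)$. This proves the first inequality.

For the second, $\norm[1]{T\x-\mathbf m}=\big|1-|\mathbf m|\big|\le\norm[1]{\mathbf m-\x}$, so $\norm[1]{T\x-\x}\le2\norm[1]{\mathbf m-\x}\le2\norm[1]{\mathbf b-\x}$. Now apply Cauchy--Schwarz and $d(x,b)\ge(\sqrt x-\sqrt b)^2$.
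\end{proof}

The gradient of $\Lambda$ is unbounded near the boundary of $\Delta$. We remove this difficulty by passing to fourth roots. For a positive matrix $\mathbf u$ let $\tilde\Lambda(\mathbf u)=\Lambda(\mathbf u^4/|\mathbf u^4|)$.

\begin{lemma}\label{lem:grad}
There is a constant $C$, depending only on $w$ and $r$, such that $\norm[2]{\nabla\tilde\Lambda(\x^{1/4})}\le C\sqrt{\Div(\x)}$ for every positive state $\x$.
\end{lemma}

\begin{proof}
Let $s_{ij}=\log(x_{ij}/b_{ij})$. At $\lambda=\Lambda(\x)$ we have $\partial F/\partial x_{ij}=1-s_{ij}$ and $\sum x_{ij}s_{ij}=0$. The chain rule and \eqref{eq:dlambda} give
\[
\Big|\frac{\partial\tilde\Lambda}{\partial u_{ij}}(\x^{1/4})\Big|=\frac{4x_{ij}^{3/4}|s_{ij}|}{-\partial_\lambda F}\le4w_{\max}\,x_{ij}^{3/4}|s_{ij}| .
\]
Drop the indices. Then $d(x,b)=x\,g(s)$ with $g(s)=s-1+e^{-s}$. The function $g(s)/s^2=\int_0^1(1-t)e^{-ts}dt$ is decreasing, $g(s)/s$ is increasing for $s>0$, and $g(1)=1/e$. Hence $s^2\le e\max(1,s)\,g(s)$, that is,
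\[
x^{3/2}s^2\le e\,\sqrt x\,\max(1,s)\,d(x,b).
\]
Both marginals are at least $x$, so $b\ge\alpha x^2$ with $\alpha=rw_{\min}/w_{\max}$. Thus $s\le\log(1/(\alpha x))$, and $\sqrt x\max(1,s)$ is bounded. Summing over $i,j$ proves the lemma.
\end{proof}

The function $\tilde\Lambda$ is definable in the real field with exponentiation, which is o-minimal \cite{Wilkie}. We can therefore use the following result.

\begin{theorem}[Kurdyka {\cite[Theorem 1]{Kurdyka}}]\label{thm:KL}
Let $f$ be a positive differentiable function on a bounded open subset of $\R^n$, definable in an o-minimal structure. Then there are $\eta>0$ and a positive, increasing, definable $C^1$ function $\Psi$ on $(0,\eta)$ such that $\Psi'(f)\norm[2]{\nabla f}\ge1$ wherever $f<\eta$.
\end{theorem}

We may assume that $\Psi$ is concave. Indeed $\Psi'$ is monotone near $0$, and if it is nondecreasing there, it is bounded near $0$ and a linear function can replace $\Psi$.

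\begin{proof}[Proof of (i)]
Let $\x_t=T^t\x_0$ with $\x_0$ positive. By Lemma \ref{lem:mono}, $\Lambda(\x_t)$ increases to a limit $\Lambda_*$ and stays at least $\Lambda(\x_0)>\lambda_0$. So $|\mathbf b|$ is bounded along the trajectory, and the constants in that lemma are uniform in $t$. Put $f_t=\Lambda_*-\Lambda(\x_t)$. If some $f_t$ is zero, then $\Div(\x_t)=0$ and $\x_t$ is fixed. Otherwise apply Theorem \ref{thm:KL} to $f=\Lambda_*-\tilde\Lambda$ on the set of $\mathbf u$ with entries in $(0,2)$ and $f(\mathbf u)>0$. For large $t$, Lemmas \ref{lem:mono} and \ref{lem:grad} give positive constants $c,c'$ with
\[
\Psi(f_t)-\Psi(f_{t+1})\ge\Psi'(f_t)(f_t-f_{t+1})\ge\frac{c\,\Div(\x_t)}{C\sqrt{\Div(\x_t)}}\ge c'\norm[1]{\x_{t+1}-\x_t}.
\]
The left side is summable, so $\x_t$ converges. The limit is fixed because $T$ is continuous on $\Delta$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\x\ne\pi$ be an equilibrium. Its support is a product $I\times J$ and the corresponding face is invariant. It suffices to find an eigenvalue greater than $1$ within that face, so we may assume that $\x$ is positive.

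We have $T=\hat T/|\hat T|$, where $\hat T(X)=w\big((1-r)X+rX_{\{1\}}\otimes X_{\{2\}}/|X|\big)$ is homogeneous of degree one. The operator $B=D\hat T(\x)/\bar w(\x)$ fixes $\x$, and the Jacobian of $T$ is conjugate to the map induced by $B$ on the quotient by $\R\x$. So every eigenvalue of $B$ other than $1$ is an eigenvalue of the Jacobian.

Write a perturbation as $\pi f$ with $f\in L^2(\pi)$, and put $h=\x/\pi$. The equilibrium equation reads $\bar w/w=1-r+r/h$. Hence $B$ acts by
\[
f\longmapsto\frac{(1-r)f+r\,\Pi f}{1-r+r/h},\qquad \Pi f=\E_\pi[f\mid i]+\E_\pi[f\mid j]-\E_\pi f .
\]
Here $\Pi$ is the orthogonal projection of $L^2(\pi)$ onto the functions of the form $\alpha(i)+\beta(j)$. So $B$ is a self-adjoint operator divided by a positive function, and its largest eigenvalue is
\[
\max_{f\ne0}\frac{(1-r)\,\E_\pi f^2+r\,\E_\pi(\Pi f)^2}{(1-r)\,\E_\pi f^2+r\,\E_\pi[f^2/h]} .
\]
It remains to find $f$ with $\E_\pi(\Pi f)^2>\E_\pi[f^2/h]$.

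Since $\x\ne\pi$, there are functions $\alpha(i)$ and $\beta(j)$ of mean zero and variance one with $c=\E_\x[\alpha\beta]>0$. Put $g=\alpha+\beta$ and $f=hg$. Then $\E_\pi g^2=2$ and $\E_\pi[fg]=\E_\pi[f^2/h]=\E_\x g^2=2+2c$. As $\Pi g=g$, Cauchy--Schwarz gives
\[
\E_\pi(\Pi f)^2\ge\frac{(\E_\pi[fg])^2}{\E_\pi g^2}=(1+c)(2+2c)>\E_\pi[f^2/h]. \qedhere
\]
\end{proof}

The last part follows the scheme of \cite{PP}. We use the center-stable manifold theorem in the following form.

\begin{theorem}[{\cite[Theorem III.7]{Shub}}]\label{thm:cs}
Let $\x$ be a fixed point of a $C^1$ local diffeomorphism of $\R^n$ whose Jacobian at $\x$ has an eigenvalue of modulus greater than $1$. Then there are an open ball $B_\x$ around $\x$ and a $C^1$ embedded disc $W_\x$ of dimension less than $n$ such that every point whose forward orbit stays in $B_\x$ belongs to $W_\x$.
\end{theorem}

\begin{proof}[Proof of (iii)]
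Recombination preserves marginals, so $R$ is a diffeomorphism of the affine hull of $\Delta$, with inverse $\x\mapsto(\x-r\pi(\x))/(1-r)$. Selection $\x\mapsto w\x/(w\cdot\x)$ is a diffeomorphism of $\{w\cdot\x>0\}$ onto its image, and its inverse is selection with fitness $1/w$. Hence $T$ is a diffeomorphism from an open neighborhood of $\Delta$ onto an open set. In particular, preimages of null sets are null.

Let $\mathcal U$ be the set of equilibria that are not in linkage equilibrium. By (ii), Theorem \ref{thm:cs} applies at each of them, including those on the boundary of $\Delta$. By Lindel\"of's lemma, countably many balls $B_{\x_1},B_{\x_2},\dots$ cover $\mathcal U$. A trajectory that converges to a point of $\mathcal U$ eventually stays in one of these balls. Its initial state therefore lies in
\[
\bigcup_{k\ge1}\ \bigcup_{t\ge0}T^{-t}(W_{\x_k}),
\]
which is a null set.

By (i), almost every trajectory thus converges to an equilibrium with $\x=\pi$. There $T\x=w\x/\bar w=\x$, so $w$ is constant on the support $I\times J$. If $w$ has no ties, $I$ and $J$ are singletons.
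\end{proof}

\subsection{A criterion for stable polymorphism}

Let $L\ge3$, let the alleles be $0$ and $1$ at each locus, and assume that loci $1$ and $2$ are separated with probability $\rho>0$. Call a genotype \emph{common} if $y_3=\dots=y_L=0$, and \emph{rare} otherwise. We use the following coordinates on the affine hull of $\Delta$:
\begin{itemize}
\item $\xi=(p,q)$, where now $p$ and $q$ are the frequencies of allele $1$ at loci $1$ and $2$;
\item $D=\x_{\{1,2\}}(1,1)-pq$;
\item $\zeta$, the vector of frequencies of the rare genotypes.
\end{itemize}
Recombination fixes $\xi$ and multiplies $D$ by $1-\rho$. The subspace $\zeta=0$ is invariant under $T$. We write $\bar p=1-p$ and $\bar q=1-q$.

Let $W$ be the diagonal matrix of fitnesses of the rare genotypes. Give the common genotypes the fitnesses
\[
w(y)=1+\sigma_1y_1+\sigma_2y_2+\sigma_3y_1y_2,
\]
with a small parameter $\sigma\in\R^3$. For $\sigma=0$, each state $\x^\xi$ with $D=0$ and $\zeta=0$ is fixed, so there is a surface of non-isolated equilibria. The Jacobian at $\x^\xi$ is block triangular, with diagonal blocks $I_2$, $1-\rho$ and $WM(\xi)$, where
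\[
M(\xi)\zeta=\text{the rare coordinates of }\sum_{\{S,S^c\}}r_S\big(\zeta_S\otimes\x^\xi_{S^c}+\x^\xi_S\otimes\zeta_{S^c}\big).
\]

Suppose that $1$ is an algebraically simple eigenvalue of $WM(\xi^0)$ and that the other eigenvalues have modulus less than $1$. Let $\zeta^0$ and $v$ be right and left eigenvectors with $v\cdot\zeta^0=1$. For $\xi$ near $\xi^0$ the eigenvalue and right eigenvector continue analytically as $\lambda(\xi)$ and $\zeta(\xi)$, with $v\cdot\zeta(\xi)=1$. Define
\begin{equation}\label{eq:la}
\ell=(\ell_p,\ell_q)=\nabla\lambda,\qquad
a=(a_p,a_q)=\sum_{y\text{ rare}}\big[(W-I)M(\xi)\zeta(\xi)\big](y)\,\big((y_1,y_2)-\xi\big).
\end{equation}
The vector $a$ is the displacement of $\xi$ caused by the rare genotypes, and $\ell$ measures how their growth rate responds to $\xi$. Where $\lambda=1$, the bracket in \eqref{eq:la} equals $\zeta-M\zeta$.

\begin{definition}
A positive diagonal matrix $W$ is a seed if the spectral condition above holds at some $\xi^0=(p^0,0)$ with $0<p^0<1$, the vector $\zeta^0$ is positive, and at $\xi^0$
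\begin{equation}\label{eq:seed}
\ell_p\ne0,\qquad a_q>0,\qquad \ell\cdot a<0 .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:seed}
If $W$ is a seed, there are arbitrarily small $\sigma$ for which $T$ has a linearly stable equilibrium in the interior of $\Delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to three variables.} Append $\sigma$ as a variable with $\sigma'=\sigma$. At the fixed point $(\x^{\xi^0},0)$ the eigenvalue $1$ has multiplicity six, and the other eigenvalues lie in the open unit disc. The center manifold theorem for maps \cite{Iooss,Carr} gives a locally invariant $C^5$ manifold that is tangent to the generalized eigenspace of $1$ and contains all nearby fixed points. This manifold is the invariant graph of a map obtained by cutting off the nonlinear terms. The cut-off map still preserves the subspace $\zeta=0$, so the manifold contains a center manifold of the restriction to that subspace.

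Put $Z=v\cdot\zeta$. By the triangular form of the Jacobian, $(\xi,Z,\sigma)$ are coordinates on the manifold. On it, $Z=0$ implies $\zeta=0$, and the point $(\xi,0,0)$ is $\x^\xi$. Hence
\[
\zeta=Z\,k(\xi,Z,\sigma),\qquad Z'=Z\,G(\xi,Z,\sigma)
\]
with $C^4$ functions $k$ and $G$. Comparing terms of first order in $Z$ at $\sigma=0$ gives $WM(\xi)k=Gk$ at $(\xi,0,0)$. So $k(\xi,0,0)=\zeta(\xi)$ and $G(\xi,0,0)=\lambda(\xi)$.

Since recombination fixes $\xi$, we have the exact identity
\[
\xi'-\xi=\frac1{\bar w}\sum_y(w(y)-1)\,R(\x)(y)\,\big((y_1,y_2)-\xi\big).
\]
Expanding it to first order in $(Z,\sigma)$, we find that the map on the center manifold is
\begin{equation}\label{eq:reduced}
\xi'=\xi+f(\xi,\sigma)+Z\,a(\xi)+E(\xi,Z,\sigma),\qquad Z'=Z\,G(\xi,Z,\sigma),
\end{equation}
where
\[
f(\xi,\sigma)=\big(p\bar p\,(\sigma_1+\sigma_3q),\ q\bar q\,(\sigma_2+\sigma_3p)\big),
\]
and $E$ and its first derivatives vanish when $Z=0$ and $\sigma=0$. All these functions are defined on a full neighborhood of $(\xi^0,0,0)$, which includes points with $q\le0$.

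\emph{Step 2: choice of $\xi^*$.} Since $\ell_p\ne0$, the curve $\lambda=1$ is a graph over $q$ near $\xi^0$. At its points with $q>0$ define
\begin{gather*}
\Omega=-\ell\cdot a,\qquad \beta=\partial_ZG(\xi,0,0),\qquad \kappa=p\bar p\,\ell_pa_q+q\bar q\,\ell_qa_p,\\
\tau=\tr D_\xi a+\beta-\frac{1-2p}{p\bar p}\,a_p-\frac{1-2q}{q\bar q}\,a_q .
\end{gather*}
Let $q\downarrow0$. By \eqref{eq:seed}, $\Omega$ has a positive limit and $\kappa$ has a nonzero limit. The first three terms of $\tau$ stay bounded and the last tends to $-\infty$. We can therefore fix a point $\xi^*$ of the curve, with $q>0$ small, at which
\begin{equation}\label{eq:choice}
\Omega>0,\qquad\kappa\ne0,\qquad\tau+1+\Omega<0 .
\end{equation}
We take $\xi^*$ so close to $\xi^0$ that $\ell_p\ne0$ and $\zeta(\xi^*)>0$, and that the other eigenvalues of $WM(\xi^*)$ lie in the open unit disc.

\emph{Step 3: the equilibrium.} Fix $\gamma\in\R$, to be chosen below. For small $\eps>0$ put $Z=\eps$ and $\sigma=\eps(s_1,s_2,\gamma)$, and keep $q$ at its value in $\xi^*$. The fixed point equations of \eqref{eq:reduced} become
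\[
f\big(\xi,(s_1,s_2,\gamma)\big)+a(\xi)+E/\eps=0,\qquad G=1,
\]
in the unknowns $s_1,s_2,p$. They extend in a $C^4$ manner to $\eps=0$, where they read $f+a=0$ and $\lambda=1$ and have a unique solution with $\xi=\xi^*$. Their derivative in $(s_1,s_2,p)$ there is triangular, with diagonal entries $p\bar p$, $q\bar q$ and $\ell_p$. The implicit function theorem gives a solution for all small $\eps$, with $\xi=\xi^*+O(\eps)$.

This is a fixed point of $T$. Its rare frequencies are $\eps\,\zeta(\xi^*)+O(\eps^2)$, and its common frequencies tend to those of $\x^{\xi^*}$. So it lies in the interior of $\Delta$ for small $\eps$.

\emph{Step 4: the eigenvalues.} Three eigenvalues of the Jacobian of $T$ at this equilibrium tend to $1$ as $\eps\to0$, and they are those of \eqref{eq:reduced}. The others tend to points of the open unit disc. Since $G=1$ at the equilibrium, the Jacobian of \eqref{eq:reduced} in $(\xi,Z)$ is $I+N$, where
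\[
N=\begin{pmatrix}\eps J+O(\eps^2)&a+O(\eps)\\ \eps\ell^{\top}+O(\eps^2)&\eps\beta+O(\eps^2)\end{pmatrix},\qquad
J=D_\xi a+\begin{pmatrix}-\frac{1-2p}{p\bar p}\,a_p&\gamma\,p\bar p\\[2pt] \gamma\,q\bar q&-\frac{1-2q}{q\bar q}\,a_q\end{pmatrix}.
\]
All coefficients are evaluated at $\xi^*$, and we used $f=-a$ to eliminate $s_1$ and $s_2$. Note that $\tr J+\beta=\tau$ for every $\gamma$. On the other hand, $K=\ell^\top\adj(J)\,a$ is an affine function of $\gamma$ with slope $-\kappa\ne0$. Choose $\gamma$ so that $K=\Omega$. Then
\[
\det(tI-N)=t^3-\big(\eps\tau+O(\eps^2)\big)t^2+\big(\eps\Omega+O(\eps^2)\big)t+\eps^2\Omega+O(\eps^3).
\]
Substituting $t=\eps u$ and dividing by $\eps^2$ shows that there is a real root $t_0=-\eps+O(\eps^2)$. The other two roots have sum $\eps(\tau+1)+O(\eps^2)$ and product $\eps\Omega+O(\eps^2)$. For small $\eps$ they are therefore complex conjugates $t_\pm$, and the squared modulus of $1+t_\pm$ is
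\[
(1+t_+)(1+t_-)=1+\eps(\tau+1+\Omega)+O(\eps^2).
\]
This is less than $1$ by \eqref{eq:choice}. Also $0<1+t_0<1$. So the equilibrium is linearly stable.
\end{proof}

\begin{remark}\label{rem:open}
By the implicit function theorem, a linearly stable interior equilibrium persists under all small changes of the fitnesses and of the recombination distribution. To prove Theorems \ref{thm:three} and \ref{thm:four} it is therefore enough to find a seed.
\end{remark}

\subsection{Proof of Theorem \ref{thm:three}}

\begin{proof}
We first relabel the loci so that
\begin{equation}\label{eq:label}
r_1>0,\qquad r_3>0,\qquad r_1(r_1+r_3)>r_3(r_2+r_3).
\end{equation}
If all three numbers are positive, take $r_1\ge r_2\ge r_3$, so that $r_1>r_3$. If one of them is zero, take $r_2=0$ and $r_1\ge r_3$. In both cases $\rho=r_1+r_2>0$.

Write $\zeta=(z,u)$, with $z_i=\zeta(i,1,1)$ and $u_i=\zeta(i,0,1)$ for $i=0,1$. Put $P=(\bar p,p)$ and $n=|z|+|u|$. Then $M(\xi)\zeta=(\tilde z,\tilde u)$, where
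\begin{equation}\label{eq:M3}
\begin{aligned}
\tilde z&=r_0z+r_1|z|P+r_2\,q\,(z+u)+r_3\,q\,nP,\\
\tilde u&=r_0u+r_1|u|P+r_2\,\bar q\,(z+u)+r_3\,\bar q\,nP.
\end{aligned}
\end{equation}
Take $\xi^0=(\frac12,0)$. Given any positive $\zeta$, let $W$ have diagonal $\zeta/M(\xi^0)\zeta$, so that $WM(\xi^0)\zeta=\zeta$.

At $q=0$ the matrix $WM$ is block triangular, because $\tilde z$ does not depend on $u$. The $z$-block is a positive matrix fixing the positive vector $z$. By Perron's theorem, $1$ is a simple eigenvalue of this block and the other eigenvalue has smaller modulus. The $u$-block is nonnegative and maps $u$ to a vector that is strictly smaller in each coordinate, since $r_3|z|P>0$. Its spectral radius is therefore less than $1$. This proves the spectral condition.

The matrix $r_0I+r_1P\mathbf 1^\top$ is symmetric at $p=\frac12$. It follows that $(\tilde z,0)$ is a left eigenvector of $WM(\xi^0)$ for the eigenvalue $1$. First-order perturbation theory then gives $\partial\lambda=z\cdot\partial\tilde z/\nu$, where $\nu=z\cdot\tilde z>0$ and $\partial$ is the derivative of \eqref{eq:M3} in $p$ or $q$. Together with \eqref{eq:la} this yields
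\begin{equation}\label{eq:la3}
\begin{aligned}
\nu\ell_p&=r_1|z|(z_1-z_0),&\qquad \nu\ell_q&=r_2\,z\cdot(z+u)+\tfrac12r_3\,n|z|,\\
a_p&=\tfrac12(r_1+r_3)(z_1-z_0+u_1-u_0),& a_q&=(r_2+r_3)|z|.
\end{aligned}
\end{equation}

Now take $z=(\delta,1)$ and $u=(m,\delta)$, with $0<\delta<1$ and $m>0$. Then $\ell_p>0$ and $a_q>0$. As $\delta\downarrow0$,
\[
\nu\,\ell\cdot a\ \longrightarrow\ \tfrac12r_1(r_1+r_3)+(r_2+r_3)\big(r_2+\tfrac12r_3\big)-\frac m2\Big[r_1(r_1+r_3)-r_3(r_2+r_3)\Big].
\]
By \eqref{eq:label} this is negative for large $m$. Fixing such an $m$ and then a small $\delta$ gives a seed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

\begin{proof}
Let $r_{12}$ be the probability of the pattern $\{\{1,2\},\{3,4\}\}$, and let $\rho_{14}$ be the probability that loci $1$ and $4$ are separated. Take $\xi^0=(\frac12,0)$ and $m>0$. To begin with we allow zero fitnesses, and set
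\[
w(1111)=\frac1{r_0+r_1/2},\qquad w(0001)=\frac{m}{(1-\rho_{14}/2)\,m+r_4/2},
\]
and $w(y)=0$ for every other rare genotype. The nonzero eigenvalues of $WM(\xi)$ are then those of its $2\times2$ block on these two genotypes.

A mating of $0001$ with a common genotype cannot produce $1111$, so this block is triangular. Its diagonal entry at $1111$ is
\[
\lambda(\xi)=w(1111)\,(r_0+r_1p+r_2q+r_{12}\,pq),
\]
which equals $1$ at $\xi^0$. At $\xi^0$ the other diagonal entry is $w(0001)(1-\rho_{14}/2)\in(0,1)$, and the entry leading from $1111$ to $0001$ is $w(0001)\,r_4/2$. So the spectral condition holds, with $\zeta^0=e_{1111}+m\,e_{0001}$.

The vector $\ell$ does not depend on $m$, and $\ell_p=r_1w(1111)>0$. In \eqref{eq:la}, the term $m\,e_{0001}$ contributes $(-m\rho_{14}/2,\,0)$ to $a$. The term $e_{1111}$ contributes a vector independent of $m$. Its second coordinate is the probability that locus $2$ is separated from both loci $3$ and $4$, namely $r_2+r_{12}>0$. Hence \eqref{eq:seed} holds for large $m$.

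Finally, replace the zero fitnesses by a small $\delta>0$. Since $\ell_p\ne0$, we can move $p^0$ slightly so that the leading eigenvalue is again $1$ at $(p^0,0)$. The spectral condition and \eqref{eq:seed} persist. The new eigenvector is nonnegative by the Perron--Frobenius theorem, and its coordinate at $1111$ is positive. Every pattern has positive probability, so every rare genotype arises from a mating of $1111$ with $0000$. The equation $\zeta^0=WM\zeta^0$ now shows that $\zeta^0$ is positive. Thus $W$ is a seed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:map}]
Let $L=2$. By Theorem \ref{thm:two}(ii), a linearly stable equilibrium is in linkage equilibrium, so $w$ is constant on its support $I\times J$. Every product distribution on $I\times J$ is then an equilibrium. A linearly stable equilibrium is isolated, so it must be monomorphic.

For $L=3$ we have $r_1=c_1(1-c_2)$, $r_2=c_1c_2$ and $r_3=(1-c_1)c_2$. These are positive, and they are all equal only if $c_1=c_2=\frac12$. For $L\ge4$, every pattern on the first four loci has positive probability.

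Keep two alleles at each of the first three, respectively four, loci, and one allele at each remaining locus. This defines an invariant face of $\Delta$, on which Theorem \ref{thm:three} or \ref{thm:four} provides fitnesses and a linearly stable polymorphic equilibrium. Give every genotype outside the face the fitness $\eta$. The block of the Jacobian transverse to the face is $\eta$ times a fixed matrix, so the equilibrium is linearly stable in $\Delta$ for small $\eta$. The face is invariant for all fitnesses, so the equilibrium persists in it and remains linearly stable under small changes of $w$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example for non-isolated equilibria}\label{eg:continuum}

Take two loci with two and three alleles, $r=\frac12$, and
\[
w=\begin{pmatrix}6/5&10/9&2/3\\2/3&6/7&6/5\end{pmatrix},\qquad\text{so that}\qquad
A(1)=\begin{pmatrix}3/2&5/4&1/2\\1/2&3/4&3/2\end{pmatrix}.
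\]
Let $p=(\frac12,\frac12)$, and let $q$ be any probability vector with $2q_1+q_2=2q_3$. The state $x_{ij}=A_{ij}(1)\,p_iq_j$ has marginals $p$ and $q$, and it is an equilibrium with $\bar w=1$. So there is a whole segment of polymorphic equilibria, although $w$ has no ties. By Theorem \ref{thm:two}, the entire segment attracts only a null set, and almost every population ends with a single genotype.

\subsection{Example for three linked loci}\label{eg:three}

Take $r_0=\frac12$, $r_1=r_3=\frac14$ and $r_2=0$. In the language of genetic algorithms this is one-point crossover at rate $\frac12$ on strings of length three. Choose $z=(1,9)$ and $u=(99,1)$. By \eqref{eq:M3}, $\tilde z=(\frac74,\frac{23}4)$ and $\tilde u=(\frac{303}4,\frac{107}4)$, so
\[
w(011)=\tfrac47,\qquad w(111)=\tfrac{36}{23},\qquad w(001)=\tfrac{132}{101},\qquad w(101)=\tfrac4{107}.
\]
Formula \eqref{eq:la3} gives $\ell=\frac1{107}(40,275)$ and $a=(-\frac{45}2,\frac52)$, hence $\ell\cdot a=-\frac{425}{214}<0$. These four fitnesses form a seed. With suitable fitnesses close to $1$ for the other four genotypes, all eight coexist stably.

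The feedback is visible in the numbers. The third-locus allele spreads through the genotype $111$, which profits when allele $1$ is frequent at the first locus. Most of its copies, however, sit in recombinants $001$, and these push that frequency down.

\subsection{Example for weak selection}

Strong selection is not needed. Multiply $r_1$ and $r_3$ in the previous example by $\eta\in(0,1]$, increase $r_0$ accordingly, and keep the same $z$ and $u$. The right sides in \eqref{eq:la3} are all multiplied by $\eta$, so \eqref{eq:seed} still holds. Now $M\zeta=\zeta+O(\eta)$, so the seed has entries $1+O(\eta)$, and $\sigma$ can be as small as we like. Stable polymorphisms therefore also exist when selection and recombination are both weak and of the same order. This is the regime in which the computations of \cite{NB} indicated that they are very unlikely.

\section{Conclusion}\label{sec:conclusion}

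Whether constant haploid selection must eliminate diversity depends on the number of loci. With two loci the dynamics has a Lyapunov function, equilibria with correlated loci are saddles, and the covering argument of \cite{PP} shows that they are almost never reached. With three or more loci, recombination alone can create the negative frequency dependence that sustains a polymorphism.

Several questions remain. Our construction does not cover three loci with $r_1=r_2=r_3$, which is the one case missing from Corollary \ref{cor:map}, and we do not know whether a stable polymorphism exists there. The equilibria that we construct have some rare alleles, and we give no lower bound on the size of their basins or of the set of fitnesses that produce them. It would be interesting to know whether all alleles can be common at a stable equilibrium, and whether three loci can also sustain attracting cycles.

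\end{document}
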